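\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cst}{\textup{C}$^*$}
\newcommand{\Cr}{C^*_{\mathrm{red}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Subalgebras of the central sequence algebra]{Subalgebras of the central sequence algebra for separable non-type {\rm I} \cst-algebras, and the case of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

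\begin{abstract}
We determine the separable unital \cst-algebras that embed unitally into the central sequence algebra $F(A)$ of every separable non-type I \cst-algebra $A$. They are the unitizations of the separable subalgebras of ultraproducts of matrix cones, and $F(\Cr(\F_2))$ has no other separable unital subalgebras. This is the optimal form of the non-commutativity theorem of Ando and Kirchberg. We also show that $F(\Cr(\F_2))$ is the unitization of a strongly purely infinite algebra and that its ideals are totally ordered. In particular it has a unique tracial state. Finally, we answer a question of Farah and Hirshberg by proving that Kirchberg's relative central sequence algebras are either subhomogeneous or non-exact.
\end{abstract}

\maketitle

\section{Introduction and main Results}

Fix a free ultrafilter $\omega$ on $\N$. To a separable \cst-algebra $A$, Kirchberg \cite{Kir06} associated the unital \cst-algebra $F(A)=(A'\cap A_\omega)/\Ann(A,A_\omega)$. Regularity of $A$ corresponds to largeness of $F(A)$. For instance, a unital $A$ absorbs the Jiang--Su algebra exactly when $F(A)$ has no character; this was asked in \cite{KR15} and recently proved in \cite{OAI26}.

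We are concerned with how small $F(A)$ can be. Kirchberg asked whether $F(\Cr(\F_2))$ might be commutative. Ando and Kirchberg \cite{AK16} showed that $F(A)$ is non-commutative whenever $A$ is not of type I. Our main result says exactly which separable subalgebras this hypothesis forces, and that Kirchberg's example is extremal.

Write $CM_k=C_0((0,1],M_k)$. We call a separable \cst-algebra \emph{weakly connective} if it embeds into a norm ultraproduct $\prod_\omega CM_{k_n}$. Throughout, $2\le d<\infty$.

\begin{thm}\label{thm:main}
For a separable unital \cst-algebra $B$ the following are equivalent.
\begin{itemize}
\item[(i)] $B$ embeds unitally into $F(A)$ for every separable \cst-algebra $A$ that is not of type {\rm I}.
\item[(ii)] $B$ embeds unitally into $F(\Cr(\F_d))$.
\item[(iii)] $B$ has a character whose kernel is weakly connective.
\end{itemize}
If $B$ is exact, they are also equivalent to:
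\begin{itemize}
\item[(iv)] $B$ has a character whose kernel has no non-empty compact open subset in its primitive ideal space.
\end{itemize}
\end{thm}

Thus every such $F(A)$ contains the cone over every separable \cst-algebra. On the other hand, no non-zero simple \cst-algebra other than $\C$ embeds into all of them, unitally or not (Remark \ref{rem:simple}). The closest earlier results are the following lower bounds. Here a \emph{sub-quotient} is a quotient of a \cst-subalgebra.

\begin{thm}[Ando--Kirchberg, Enders--Shulman, Farah--Hirshberg]
Let $A$ be a separable \cst-algebra.
\begin{itemize}
\item[(a)] If $A$ is not of type {\rm I}, then $M'\cap M^\omega$ is a sub-quotient of $F(A)$ for each properly infinite hyperfinite von Neumann algebra $M$ with separable predual \cite{AK16}.
\item[(b)] $F(A)$ is $k$-subhomogeneous if and only if $A$ satisfies Fell's condition of order $k$ \cite{ES22}.
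\item[(c)] For separable $D\subset A_\omega$, the algebra $D'\cap A_\omega$ is subhomogeneous or non-exact \cite{FH23}.
\end{itemize}
\end{thm}

Farah and Hirshberg left open whether (c) holds for the algebra $F(D,A)=(D'\cap A_\omega)/\Ann(D,A_\omega)$, which need not be countably saturated. The next theorem answers this. It also finds the exact range of $A$ for which the embeddings of Theorem \ref{thm:main} exist. Recall that $A$ has \emph{bounded trace} if the elements $a$ with $\sup_{\pi\in\widehat A}\Tr\pi(a^*a)<\infty$ are dense in $A$. Such algebras are liminal.

\begin{thm}\label{thm:general}
Let $A$ be a separable \cst-algebra.
\begin{itemize}
\item[(a)] If $A$ does not have bounded trace, then every weakly connective algebra embeds into $F(A)$. If $A$ has bounded trace, then $F(A)$ is residually finite-dimensional, so $C_0((0,1],\mathcal O_2)$ does not embed into it.
\item[(b)] Unless $F(A)$ is subhomogeneous, its sub-quotients are exactly the \cst-algebras of cardinality at most $2^{\aleph_0}$.
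\item[(c)] For separable $D\subset A_\omega$, the algebra $F(D,A)$ is subhomogeneous or non-exact.
\end{itemize}
\end{thm}

Part (b) covers $M'\cap M^\omega$ for every $M$ with separable predual, as well as the type III$_0$ factors on separable Hilbert spaces, about which \cite{AK16} asks. The proof of Theorem \ref{thm:general} is fairly soft and refines the saturation argument of \cite{FH23}. The harder half of Theorem \ref{thm:main} is the upper bound (ii)$\Rightarrow$(iii). It uses only spectral gap, and so applies to many algebras besides $\Cr(\F_d)$.

For free groups we can say much more. Let $\tau$ be the canonical trace. Then $\chi((x_n)_n)=\lim_\omega\tau(x_n)$ is a character on $F(\Cr(\F_d))$.

\begin{thm}\label{thm:free}
Let $A=\Cr(\F_d)$ and $I=\ker\chi\subset F(A)$.
\begin{itemize}
\item[(a)] $I$ is strongly purely infinite, although all its separable \cst-subalgebras are weakly connective.
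\item[(b)] The closed ideals of $F(A)$ are totally ordered by inclusion, and $I$ is the largest proper one.
\item[(c)] $\chi$ is the only tracial state on $F(A)$.
\end{itemize}
\end{thm}

So $I$ resembles a non-separable version of R\o rdam's purely infinite AH-algebra \cite{Ro04}. The proof adapts the excision technique of Matui and Sato \cite{MS12}, which normally requires nuclearity. As a substitute we show that $\Cr(\F_d)$ is approximately nuclear on corners of small trace (Theorem \ref{thm:corner}). This rests on a random matrix estimate proved in the Appendix.

\begin{rem}
Theorem \ref{thm:main} concerns separable subalgebras; we do not construct an embedding of all of $F(\Cr(\F_d))$ into $F(A)$. Our proof of Theorem \ref{thm:free} is specific to free groups.
\end{rem}

\section{Preliminaries and notations}

\subsection{Central sequences and the $\eps$-test}
We write $A_\omega=\ell_\infty(A)/c_\omega(A)$, regard $A$ as a subalgebra of $A_\omega$, and put $\Ann(D,A_\omega)=\{x\in A_\omega: xD=Dx=0\}$. A statement holds \emph{for most $n$} if the set of such $n$ belongs to $\omega$. We abbreviate unital (resp.\ contractive) completely positive to u.c.p.\ (resp.\ c.p.c.). The symbol $\precsim$ denotes Cuntz subequivalence, and $\cL(H)$ the bounded operators on $H$.

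We use Kirchberg's \emph{$\eps$-test} \cite[Lemma A.1]{Kir06} in the following form. Take countably many unknowns, each in a fixed ball of $A_\omega$, and countably many conditions on them. The conditions may be of the form $\|p(x)\|\le r$ or $\|p(x)\|\ge r$, where $p$ is a $*$-polynomial with coefficients in $A_\omega$. They may also be of the form $\pi(p(x))\xi=\zeta$, where $\pi$ is an ultraproduct of representations of $A$. If any finitely many conditions can be met up to any $\eps>0$, then all can be met simultaneously.

By the Amitsur--Levitzki theorem, a \cst-algebra is $m$-subhomogeneous if and only if the standard polynomial $S_{2m}$ vanishes on it. This property therefore passes to subalgebras, products and quotients.

\subsection{Weakly connective algebras}
Weak connectivity is a variant of the connectivity of Dadarlat and Pennig \cite{DP17}, in which no completely positive lift is required.

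\begin{lemma}\label{lem:conn}
Let $B$ be a separable \cst-algebra.
\begin{itemize}
\item[(i)] If $B$ embeds into a cone $C_0((0,1],E)$, then $B$ is weakly connective.
\item[(ii)] If $B$ is weakly connective, then $\mathrm{Prim}(B)$ has no non-empty compact open subset. In particular $B$ has no non-zero projection.
\item[(iii)] The converse of {\rm (ii)} holds if $B$ is exact.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may take $E$ separable. The cone is quasidiagonal \cite{Vo91}, so there are asymptotically multiplicative and asymptotically isometric c.p.c.\ maps $\sigma_n\colon C_0((0,1],E)\to M_{k_n}$. Put $f_t(s)=f(ts)$. The path $t\mapsto f_t$ is norm continuous from $0$ to $f$. Hence $f\mapsto(t\mapsto\sigma_n(f_t))_n$ is an embedding into $\prod_\omega CM_{k_n}$.

(ii) Suppose $J\neq0$ is an ideal with compact spectrum, and let $b\in J$ be strictly positive of norm one. By compactness, $b$ lies in the ideal generated by $(b-\eps)_+$ for some $\eps\in(0,1)$. Represent $b$ by positive elements $b_n\in CM_{k_n}$ of norm one, and choose $t_n$ with $\|b_n(t_n)\|=\eps$. Evaluation at $(t_n)_n$ is a $*$-homomorphism that kills $(b-\eps)_+$ but not $b$, a contradiction.

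(iii) Gabe \cite{Ga20} proved that a separable exact algebra with this spectral property embeds into $C_0((0,1],\mathcal O_2)$. Now apply (i).
\end{proof}

\subsection{Spectral gap}\label{sec:gap}

\begin{definition}
Let $\tau$ be a faithful tracial state on a unital \cst-algebra $A$, and $\|x\|_2=\tau(x^*x)^{1/2}$. The pair $(A,\tau)$ has \emph{spectral gap} if there are unitaries $u_1,\dots,u_m\in A$ and $\kappa\ge1$ such that
\begin{equation}\label{eq:gap}
\|x-\tau(x)1\|_2\le\kappa\max_i\|[x,u_i]\|_2,\qquad x\in A.
\end{equation}
\end{definition}

In this case central sequences are asymptotically scalar in $\|\cdot\|_2$. So $\chi((x_n)_n)=\lim_\omega\tau(x_n)$ is a character on $F(A)$, with kernel
\[
I=\{(x_n)_n\in F(A):\lim\nolimits_\omega\|x_n\|_2=0\}.
\]
Define a u.c.p.\ map $P(x)=\frac x2+\frac1{4m}\sum_i(u_ixu_i^*+u_i^*xu_i)$. On $L^2(A,\tau)$ we have $0\le P\le1$ and $\langle(1-P)x,x\rangle=\frac1{4m}\sum_i\|[x,u_i]\|_2^2$. With $\rho=1-(4m\kappa^2)^{-1}$ this gives
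\begin{equation}\label{eq:P}
\|P^j(x)-\tau(x)1\|_2\le\rho^j\|x\|_2,\qquad \|P^j(x)-x\|\le j\max_i\|[x,u_i]\|.
\end{equation}

\begin{ex}
$\Cr(\F_d)$ has spectral gap. Centralizers of non-trivial elements of $\F_d$ are cyclic, so the conjugation representation on $\ell_2(\F_d\setminus\{1\})$ is weakly contained in the regular representation. It therefore has no almost invariant vectors.
\end{ex}

\section{Subalgebras and sub-quotients of $F(A)$}

Let $A$ be separable and let $D\subset A_\omega$ be a separable \cst-subalgebra. Choose an approximate unit $(a_k)$ of $D$ consisting of positive contractions with $a_{k+1}a_k=a_k$. Put
\[
R=D'\cap A_\omega,\qquad J_k=\{x\in R: a_kx=0\},\qquad Q_k=R/J_k .
\]
The ideals $J_k$ decrease to $\Ann(D,A_\omega)$. So each $Q_k$ is a quotient of $F(D,A)$, and $F(D,A)\subset\prod_kQ_k$. In a faithful representation of $A_\omega$, the algebra $R$ acts on the closed range of $a_k$ with kernel $J_k$, and $a_{k+1}$ is the identity there. Hence
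\begin{equation}\label{eq:Qk}
\|x+J_k\|\le\|a_{k+1}x\|\le\|x+\Ann(D,A_\omega)\|,\qquad x\in R.
\end{equation}

\begin{prop}\label{prop:embed}
If some $Q_k$ is not subhomogeneous, then every weakly connective algebra $B$ embeds into $F(D,A)$.
\end{prop}

\begin{proof}
By Kadison's transitivity theorem, every matrix algebra is a sub-quotient of $Q_k$. Given a finite set $Y\subset CM_m$ and $\eps>0$, choose a finite direct sum $\sigma$ of point evaluations with $\|\sigma(y)\|\ge\|y\|-\eps$ for $y\in Y$. Since $CM_m$ is projective \cite[Theorem 10.2.1]{Lo97}, $\sigma$ lifts to a $*$-homomorphism $\psi\colon CM_m\to R$. By \eqref{eq:Qk}, $\|a_{k+1}\psi(y)\|\ge\|y\|-\eps$ for $y\in Y$.

Now let $B\subset\prod_\omega CM_{k_n}$, and let $B_0$ be a countable dense $*$-subalgebra of $B$ over $\mathbb Q[i]$. Represent each $b\in B_0$ by $(b_n)_n$ with $\|b_n\|\le\|b\|$. We look for elements $x_b\in A_\omega$ commuting with $D$ such that $b\mapsto x_b$ is a $*$-homomorphism on $B_0$ and
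\[
\|x_b\|\le\|b\|\le\|a_{k+1}x_b\|.
\]
Finitely many of these conditions are met approximately by $x_b=\psi(b_n)$, for suitable $n$ and $\psi$ as above. By the $\eps$-test all can be met. By \eqref{eq:Qk} the resulting map $B\to F(D,A)$ is isometric.
\end{proof}

\begin{prop}\label{prop:rfd}
If every $Q_k$ is subhomogeneous, then $F(D,A)$ is residually finite-dimensional. Moreover, it is either subhomogeneous or has $\cL(\ell_2)$ as a sub-quotient.
\end{prop}

\begin{proof}
The first claim follows from $F(D,A)\subset\prod_kQ_k$. Suppose $F(D,A)$ is not subhomogeneous. Then there are $k_1<k_2<\cdots$ such that the maximal dimensions $d_j$ of irreducible representations of $Q_{k_j}$ are strictly increasing. Let $\sigma_j\colon R\to M_{d_j}$ be irreducible and zero on $J_{k_j}$. It cannot vanish on $J_{k_{j-1}}$, so $R\to Q_{k_{j-1}}\oplus M_{d_j}$ is surjective.

Given contractions $m_j\in M_{d_j}$, we can thus choose contractions $y_j\in R$ inductively with $\sigma_j(y_j)=m_j$ and $y_j-y_{j-1}\in J_{k_{j-1}}$. The $\eps$-test yields $y\in R$ with $a_{k_j}(y-y_j)=0$ for all $j$. Then $\sigma_j(y)=m_j$ for all $j$, so $\prod_jM_{d_j}$ is a quotient of $F(D,A)$.

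View the $M_{d_j}$ as increasing corners of $\cL(\ell_2)$. The bounded $*$-strongly convergent sequences form a \cst-subalgebra of $\prod_jM_{d_j}$ that maps onto $\cL(\ell_2)$.
\end{proof}

The convexity argument in the next proof is the one familiar from quasicentral approximate units. A related use of it underlies \cite{KOS03}.

\begin{prop}\label{prop:bt}
Let $D=A$. If $A$ has bounded trace, then every $Q_k$ is subhomogeneous. Otherwise $\cL(\ell_2)$ is a sub-quotient of some $Q_k$.
\end{prop}

\begin{proof}
The $a_k$ lie in the Pedersen ideal, hence in every dense ideal of $A$, and $\operatorname{rank}\pi(a_k)\le\Tr\pi(a_{k+1}^2)$. So $A$ has bounded trace if and only if each $a_k$ has bounded rank in the irreducible representations of $A$.

Suppose these ranks of $a_k$ are at most $m$. Then $\overline{a_kAa_k}$ and its ultrapower are $m$-subhomogeneous. This ultrapower contains $a_kR$, so $a_k^{2m}S_{2m}(x_1,\dots,x_{2m})=0$ for $x_i\in R$. Hence $Q_k$ is $m$-subhomogeneous.

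Suppose instead that the ranks of $a_k$ are unbounded, and put $a=a_{k+1}$. The spaces $\ker(1-\pi(a))$, $\pi\in\widehat A$, then have unbounded dimension. Let $(b_l)$ be dense in the unit ball of $A$ and fix $n$. In such a space of large dimension, we can successively choose as many unit vectors as we wish so that $\langle\pi(b_l)\xi,\xi'\rangle=0$ for $l\le n$ and any two distinct ones $\xi,\xi'$. By the pigeonhole principle, $n$ of them have vector states that agree on $b_1,\dots,b_n$ up to $1/n$. Call this representation $(\pi_n,H_n)$ and these vectors $\xi_{1,n},\dots,\xi_{n,n}$.

Let $\pi$ be the ultraproduct representation of $A_\omega$ on $H=\prod_\omega H_n$, and put $\xi_i=(\xi_{i,n})_n$. Then $\langle\pi(b)\xi_i,\xi_j\rangle=\delta_{ij}\varphi(b)$ for $b\in A$, where $\varphi$ is a state with $\varphi(a)=1$. So the closed span $K$ of the spaces $\pi(A)\xi_i$ is $H_\varphi\otimes\ell_2$, with $A$ acting on the first factor.

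By Kaplansky's theorem in each coordinate, $\pi(A_\omega)$ is transitive on the unit vectors of $H$. Hence $\cL(H)$ is a direct summand of $(A_\omega)^{**}$. For a contraction $T\in\cL(\ell_2)$, the operator $\widetilde T=(1\otimes T)\oplus0\in\cL(H)$ is thus an element of $(A_\omega)^{**}$ commuting with $A$. Choose contractions $x_\nu\in A_\omega$ converging to it $*$-strongly. Then $[x_\nu,b]\to0$ weakly in $A_\omega$ for each $b\in A$. Passing to convex combinations, we may assume $\|[x_\nu,b]\|\to0$. As $A$ and $K$ are separable, the $\eps$-test gives $x\in R$ such that $\pi(x)$ and $\pi(x)^*$ agree with $\widetilde T$ and $\widetilde T^*$ on $K$.

Let $C$ be the \cst-algebra of all $x\in R$ such that $K$ reduces $\pi(x)$ and $\pi(x)|_K=1\otimes q(x)$ for some $q(x)\in\cL(\ell_2)$. We have shown that $q\colon C\to\cL(\ell_2)$ is onto. Since $\|q(x)\|=\|\pi(ax)|_K\|\le\|ax\|$, the map $q$ vanishes on $C\cap J_{k+1}$.
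\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Part (a) follows from the three propositions.

For (c), suppose $F(D,A)$ is not subhomogeneous. By Propositions \ref{prop:embed} and \ref{prop:rfd} and Lemma \ref{lem:conn}, it contains the cone over $C^*(\F_2)$ or has $\cL(\ell_2)$ as a sub-quotient. These algebras are not exact, and exactness passes to sub-quotients \cite[Corollary 9.4.3]{BO08}.

For (b), $F(A)$ has cardinality at most $\mathfrak c=2^{\aleph_0}$, and it has $\cL(\ell_2)$ as a sub-quotient by Propositions \ref{prop:rfd} and \ref{prop:bt}. Every \cst-algebra of cardinality at most $\mathfrak c$ is a sub-quotient of $C^*(\F_{\mathfrak c})$. So it suffices to represent $C^*(\F_{\mathfrak c})$ faithfully on $\ell_2$. This algebra is residually finite-dimensional \cite{Ch80}. Its space $U(n)^{\mathfrak c}$ of $n$-dimensional representations is separable, by the Hewitt--Marczewski--Pondiczery theorem. The direct sum of countable dense subsets of these spaces is faithful.
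\end{proof}

\section{Proof of the Main Theorem}

\subsection{Reduction to algebras with spectral gap}
It remains to prove the following upper bound.

\begin{thm}\label{thm:gap}
If $(A,\tau)$ is separable and has spectral gap, then every separable \cst-subalgebra of $I=\ker\chi$ is weakly connective.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i)$\Rightarrow$(ii) holds because $\Cr(\F_d)$ is not of type I. For (ii)$\Rightarrow$(iii), restrict $\chi$ to $B$ and apply Theorem \ref{thm:gap}.

Assume (iii), and write $B=J+\C1$ with $J$ weakly connective. If $A$ is not of type I, then $J$ embeds into $F(A)$ by Theorem \ref{thm:general}(a). The image does not contain $1$, by Lemma \ref{lem:conn}(ii). So the unital extension to $B$ is injective, which proves (i).

For exact $B$, Lemma \ref{lem:conn} gives (iii)$\Leftrightarrow$(iv).
\end{proof}

\begin{rem}\label{rem:simple}
A separable simple subalgebra of $F(\Cr(\F_d))$ other than $0$ and $\C$ has no character, so it lies in $I$. Its primitive ideal space is a point, contradicting Theorem \ref{thm:gap} and Lemma \ref{lem:conn}(ii). The non-separable case follows, since a simple \cst-algebra is the union of its separable simple subalgebras.
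\end{rem}

\subsection{Towers of completely positive maps}
We first turn a slowly varying tower of approximate dilations into a path of approximate representations. The use of block tridiagonal operators is modelled on \cite{Vo91}.

Let $X\subset A$ be a finite self-adjoint set of contractions, and put $G=X\cup X^2$, where $X^2=\{xy:x,y\in X\}$. Let $0<\eta<1$. An \emph{$(X,\eta)$-tower} consists of projections $p_0\le p_1\le\cdots$ on a finite-dimensional Hilbert space $K$ and c.p.c.\ maps $\Phi_j\colon A\to p_j\cL(K)p_j$, zero for large $j$, such that for all $j\ge0$
\begin{align}
\|p_j\Phi_{j+1}(z)p_j-\Phi_j(z)\|&\le\eta, && z\in G\cup G^2,\label{eq:a}\\
\|p_j\big(\Phi_{j+1}(xy)-\Phi_{j+1}(x)\Phi_{j+1}(y)\big)p_j\|&\le4\eta, && x,y\in G.\label{eq:b}
\end{align}

\begin{lemma}\label{lem:path}
Given an $(X,\eta)$-tower, there is a $*$-preserving linear map $T\colon A\to C_0((0,1],\cL(K))$ with $\|T\|\le3$ such that
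\[
\|T(x)\|\ge\|\Phi_0(x)\|,\qquad\|T(xy)-T(x)T(y)\|\le1100\sqrt\eta,\qquad x,y\in X.
\]
\end{lemma}

\begin{proof}
Put $p_{-1}=0$ and $q_j=p_j-p_{j-1}$. For integers $t\ge0$ define
\[
T_t(z)=\Phi_t(z)+\sum_{j>t}\big(q_j\Phi_j(z)q_j+q_j\Phi_j(z)q_{j-1}+q_{j-1}\Phi_j(z)q_j\big).
\]
This is tridiagonal with respect to the blocks $r_t=p_t$ and $r_j=q_j$ for $j>t$. So $\|T_t\|\le3$. Also $p_0T_0(z)p_0=\Phi_0(z)$, and $T_t=0$ for large $t$. We have
\begin{equation}\label{eq:diff}
T_{t+1}(z)-T_t(z)=\big(p_t\Phi_{t+1}(z)p_t-\Phi_t(z)\big)+q_{t+1}\Phi_{t+1}(z)p_{t-1}+p_{t-1}\Phi_{t+1}(z)q_{t+1}.
\end{equation}
For $z\in G$ and $t\ge1$, the Schwarz inequality gives
\[
\|q_{t+1}\Phi_{t+1}(z)p_{t-1}\|^2\le\|p_{t-1}\big(\Phi_{t+1}(z^*z)-\Phi_{t+1}(z)^*p_t\Phi_{t+1}(z)\big)p_{t-1}\|.
\]
By \eqref{eq:a}, replacing $\Phi_{t+1}$ by $\Phi_t$ on the right costs at most $3\eta$. By \eqref{eq:b} the right side is therefore at most $7\eta$. Hence
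\begin{equation}\label{eq:step}
\|T_{t+1}(z)-T_t(z)\|\le7\sqrt\eta,\qquad z\in G,\ t\ge0.
\end{equation}

Fix $x,y\in X$ and put $D_t=T_t(xy)-T_t(x)T_t(y)$. By \eqref{eq:step}, $\|D_{t+1}-D_t\|\le49\sqrt\eta$. Since $T_t(z)p_{t-1}=\Phi_t(z)p_{t-1}$, condition \eqref{eq:b} gives $\|p_{t-1}D_tp_{t-1}\|\le4\eta$.

The only possibly non-zero blocks of $D_t$ are $r_iD_tr_j$ with $|i-j|\le2$. For such $i,j$ let $s=\max(t,\min(i,j)-1)$. If $s>t$, then $r_i$ and $r_j$ are orthogonal to $p_s$, while $T_s-T_t$ takes values in $p_s\cL(K)p_s$ by \eqref{eq:diff}. So in all cases $r_iD_tr_j=r_iD_sr_j$. As $r_i,r_j\le p_{s+3}$, we get
\[
\|r_iD_tr_j\|\le\|p_{s+3}D_{s+4}p_{s+3}\|+4\cdot49\sqrt\eta\le200\sqrt\eta .
\]
Summing over the five diagonals, $\|D_t\|\le1000\sqrt\eta$.

Choose $N$ with $T_N=0$, and let $T$ be the piecewise linear path through $T_N,\dots,T_0$. By \eqref{eq:step}, interpolation adds at most $49\eta/4$ to the multiplicative defect.
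\end{proof}

To build towers we alternate dilation with averaging. We keep track of a constant $C$ such that $\|\Phi(a)\|\le C\|a\|_2$ for all $a$. Dilation multiplies $C$ by a bounded factor, and spectral gap lets averaging more than undo this.

\begin{lemma}\label{lem:tower}
Let $(A,\tau)$ have spectral gap. For $l\in\N$ and $0<\eta<1$ there is $\delta>0$ with the following property. If $X$ is a self-adjoint set of at most $l$ contractions with $\|x\|_2\le\delta$ and $\max_i\|[x,u_i]\|\le\delta$ for $x\in X$, then there is an $(X,\eta)$-tower with $\|\Phi_0(x)\|\ge\|x\|-\eta$ for $x\in X$.
\end{lemma}

\begin{proof}
Put $c=1+2\sqrt{l+l^2}/\eta$ and choose $\nu\in\N$ with $c^2\rho^\nu\le\frac12$. By \eqref{eq:P} there is $\delta>0$, depending only on $\nu$ and $\eta$, such that the hypothesis on $X$ implies
\begin{equation}\label{eq:small}
\|P^\nu(z)-z\|\le\eta,\qquad3\|z\|_2\le\eta,\qquad z\in G\cup G^2 .
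\end{equation}

We construct finite-dimensional spaces $K_0\subset K_1\subset\cdots$, u.c.p.\ maps $\Phi_j\colon A\to\cL(K_j)$ and constants $C_j$ with $\|\Phi_j(a)\|\le C_j\|a\|_2$ for all $a\in A$. We write $p_j$ for the projection onto $K_j$.

Let $\Phi_0$ be the compression of the GNS representation of $\tau$ to a finite-dimensional subspace $K_0\subset A\subset L^2(A,\tau)$, large enough that $\|\Phi_0(x)\|\ge\|x\|-\eta$ on $X$. Since $|\tau(b'^*ab)|\le\|b\|\|b'\|\|a\|_2$, some finite $C_0$ works.

Given $\Phi_j$, let $\sigma$ be a Stinespring dilation on $H\supset K_j$. Define
\[
V\colon K_j^{\oplus G}\to H\ominus K_j,\qquad V((\xi_z)_z)=\sum_{z\in G}(1-p_j)\sigma(z)\xi_z .
\]
Let $K_{j+1}$ be the sum of $K_j$ and the spectral subspace of $VV^*$ for $[\eta^2,\infty)$. Then $\|(1-p_{j+1})\sigma(z)p_j\|\le\eta$ for $z\in G$. So $\Psi=p_{j+1}\sigma(\cdot)p_{j+1}$ satisfies
\[
p_j\Psi(\cdot)p_j=\Phi_j,\qquad\|p_j(\Psi(xy)-\Psi(x)\Psi(y))p_j\|\le\eta^2\quad(x,y\in G).
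\]
Put $\Phi_{j+1}=\Psi\circ P^\nu$. Then \eqref{eq:a} and \eqref{eq:b} follow from \eqref{eq:small}.

A unit vector in $K_{j+1}$ has the form $\zeta+V((\xi_z)_z)$, where $\zeta\in K_j$, $\|\zeta\|\le1$ and $\sum_z\|\xi_z\|^2\le\eta^{-2}$. It can therefore be written as $\sum_{z\in G\cup\{1\}}\sigma(z)\xi'_z$ with $\xi'_z\in K_j$ and $\sum_z\|\xi'_z\|\le c$. Because $\tau$ is a trace,
\[
\|\Psi(a)\|\le c^2\max_{z,z'\in G\cup\{1\}}\|\Phi_j(z'^*az)\|\le c^2C_j\|a\|_2 .
\]
By \eqref{eq:P},
\[
\|\Phi_{j+1}(a)\|\le|\tau(a)|+c^2C_j\rho^\nu\|a\|_2\le(1+C_j/2)\|a\|_2 .
\]
So we may take $C_{j+1}=1+C_j/2$.

Consequently $C_N\le3$ for some $N$, and then $\|\Phi_N(z)\|\le\eta$ on $G\cup G^2$ by \eqref{eq:small}. Stop here, and put $K=K_N$, $p_j=p_N$ and $\Phi_j=0$ for $j>N$. Conditions \eqref{eq:a} and \eqref{eq:b} remain valid.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}
\begin{proof}
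Let $B\subset I$ be separable. Take a dense sequence $(x^{(i)})$ in its unit ball, represented by contractions $x^{(i)}_n$. Let $X_{l,n}$ consist of $x^{(1)}_n,\dots,x^{(l)}_n$ and their adjoints. For each $l\ge2$, the set $X_{l,n}$ satisfies the hypothesis of Lemma \ref{lem:tower}, with parameters $2l$ and $1/l$, for most $n$. Let $l(n)$ be the largest $l\le n$ for which it does. Then $l(n)\to\infty$ along $\omega$.

Lemmas \ref{lem:tower} and \ref{lem:path} give maps $T^{(n)}\colon A\to CM_{k_n}$ for most $n$. They induce a bounded $*$-preserving linear map $A_\omega\to\prod_\omega CM_{k_n}$. This map is multiplicative on $B$ and does not decrease norms there, so it embeds $B$.
\end{proof}

\section{The central sequence algebra of a free group}

In this section $A=\Cr(\F_d)\subset M=L(\F_d)$, with canonical unitaries $\lambda_g$. For $x\in M$, let $\rk(x)$ be the trace of its support projection. We use that $A$ is simple and exact, and the following two theorems.
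\begin{itemize}
\item There are finitely supported functions on $\F_d$, converging pointwise to $1$, whose multipliers are complete contractions on $M$ \cite{DH85}.
\item $A$ has strict comparison: if $a,b\in A_+$ and $\rk(a)<\rk(b)$, then $a\precsim b$ \cite{AGKP25}.
\end{itemize}

\subsection{Nuclearity on small corners}

\begin{thm}\label{thm:corner}
Let $S\subset\F_d$ be finite and $\eps>0$. There are $t>0$ and a u.c.p.\ map $\theta\colon A\to M_k$ with the following property. For every positive contraction $e\in A$ with $\rk(e)<t$, there are $c_1,\dots,c_k\in A$ with $\sum_jc_j^*c_j\le1$ and
\[
\Big\|e\Big(\sum_{i,j}\theta(\lambda_g)_{ij}\,c_i^*c_j-\lambda_g\Big)e\Big\|\le\eps,\qquad g\in S.
\]
\end{thm}

\begin{proof}
We may assume $1\in S=S^{-1}$, and we prove the estimate with $4\eps$. By exactness there are u.c.p.\ maps $\theta_0\colon A\to M_m$ and $\theta_1\colon M_m\to\cL(\ell_2(\F_d))$ with $\|\theta_1\theta_0(\lambda_g)-\lambda_g\|\le\eps$ for $g\in S$. Let $t$ be given by Theorem \ref{thm:rm}. That theorem and the asymptotic freeness of Haar unitaries give representations $g\mapsto U_g^{(N)}\in U(N)$ that satisfy \eqref{eq:rm} for large $N$ and whose normalized traces converge to $\tau$.

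\emph{Step 1: matrices.} Let $N$ be large and let $p\in M_N$ be a projection of rank $1\le r\le tN$. The map $\lambda_g\mapsto pU^{(N)}_gp$ from $\operatorname{span}\{\lambda_g:g\in S\}$ to $pM_Np\cong M_r$ is unital and self-adjoint. By \eqref{eq:rm} and Smith's lemma, its cb-norm is at most $1+\eps$.

By Wittstock's extension and decomposition theorems \cite[Chapter 8]{Pa02}, it is the restriction of $\phi_+-\phi_-$, where $\phi_\pm$ are completely positive on $\cL(\ell_2(\F_d))$ and $\|\phi_++\phi_-\|\le1+\eps$. Unitality gives $\|\phi_-\|\le\eps/2$. Hence $\psi=(1+\eps)^{-1}\phi_+\theta_1\colon M_m\to pM_Np$ is c.p.c.\ and
\[
\|\psi\theta_0(\lambda_g)-pU_g^{(N)}p\|\le3\eps,\qquad g\in S.
\]

\emph{Step 2: the factor $M$.} The $U^{(N)}$ embed $M$ into the tracial ultraproduct of the algebras $M_N$. The support projection $p\in M$ of $e$ is represented there by projections of rank at most $tN$. Take the ultraproduct of the maps from Step 1 and compose with the conditional expectation onto $M$. This gives a c.p.c.\ map $\psi\colon M_m\to pMp$ with $\|\psi\theta_0(\lambda_g)-p\lambda_gp\|\le3\eps$. Since $e=ep$,
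\begin{equation}\label{eq:corner}
\|e(\psi\theta_0(\lambda_g)-\lambda_g)e\|\le3\eps,\qquad g\in S.
\end{equation}

\emph{Step 3: the algebra $A$.} The multipliers recalled above map $M$ into $A$. A point-weak$^*$ cluster point of them is a complete contraction $\Theta\colon M\to A^{**}$ that is the identity on $A$. So $\Theta$ is u.c.p.\ and $A$-bimodular. Replacing $\psi$ by $\Theta\psi$, we obtain \eqref{eq:corner} with $\psi$ taking values in $A^{**}$.

Factoring the Choi matrix shows that the c.p.c.\ maps from $M_m$ to a \cst-algebra $E$ are exactly the maps $\alpha\mapsto c^*(\alpha\otimes1_m)c$ with $c\in M_{m^2,1}(E)$ a contraction. By Kaplansky's theorem, $\psi$ is thus a point-weak$^*$ limit of c.p.c.\ maps $M_m\to A$. These maps form a convex set. By the Hahn--Banach theorem, one of them satisfies \eqref{eq:corner} with $4\eps$ in place of $3\eps$. Take $\theta=\theta_0\otimes1_m$, and let the $c_j$ be the entries of the corresponding column.
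\end{proof}

\subsection{Comparison of central sequences}
For $x\in F(A)_+$, with any chosen bounded representing sequence of positive elements $x_n$, and for $s>0$, define the sequence
\[
\mu_x(s)=\big(\rk((x_n-s)_+)\big)_n .
\]
For non-negative sequences write $\alpha\le\beta$ if $\alpha_n\le\beta_n$ for most $n$. Any two sequences are comparable in this sense. Write $\alpha\ll\beta$ if $L\alpha\le\beta$ for every $L\in\N$.

For self-adjoint $y,z\in M$ we have
\begin{equation}\label{eq:rank}
y\le z+s1\quad\Longrightarrow\quad\rk((y-s)_+)\le\rk(z),
\end{equation}
because the range of $1_{(s,\infty)}(y)$ meets $\ker z$ trivially.

\begin{lemma}\label{lem:expand}
If $x\in I_+$ and $0<s<t$, then $\lim_\omega\mu_x(s)_n=0$ and $\mu_x(t)\ll\mu_x(s)$.
\end{lemma}

\begin{proof}
The first claim is Chebyshev's inequality. Let $0\le f\le1$ be continuous, zero on $[0,s]$ and one on $[t,\infty)$, and put $z_n=f(x_n)$. The commutators $[z_n,u_i]$ have rank at most $2\mu_x(s)_n$ and norm at most $\delta_n$, where $\lim_\omega\delta_n=0$. By \eqref{eq:gap},
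\[
\mu_x(t)_n\le\|z_n-\tau(z_n)1\|_2^2+\tau(z_n)^2\le\big(2\kappa^2\delta_n^2+\mu_x(s)_n\big)\mu_x(s)_n.\qedhere
\]
\end{proof}

The next proof follows the excision argument of \cite{MS12}, with Theorem \ref{thm:corner} replacing nuclearity. It is essential that $\theta$ does not depend on $e$.

\begin{prop}\label{prop:compare}
Let $x\in I_+$, $y\in F(A)_+$ and $s,t>0$, and suppose $\mu_x(s)\ll\mu_y(t)$. Let $0\le f\le1$ be continuous, zero on $[0,t/4]$ and one on $[t/2,\infty)$. Then there is $v\in I$ with
\[
v^*v=(x-s)_+,\qquad f(y)v=v .
\]
In particular $(x-s)_+\precsim y$.
\end{prop}

\begin{proof}
Put $e=(x-s)_+$ and $e_n=(x_n-s)_+$. After rescaling $x$ and $s$, we may assume $\|e_n\|\le1$. Fix a finite set $S\ni1$ and $0<\eps<1$. We first find $v\in A_\omega$ with
\begin{equation}\label{eq:goal}
f(y)v=v,\qquad\|v^*\lambda_gv-e\lambda_g\|\le2\eps\quad(g\in S).
\end{equation}

Let $\theta\colon A\to M_k$ be given by Theorem \ref{thm:corner}. Since $\rk(e_n)\to0$ along $\omega$, that theorem applies to $e_n^{1/2}$ for most $n$. It gives contractions $w_{n,j}\in Ae_n^{1/2}$, $1\le j\le k$, such that
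\begin{equation}\label{eq:w}
\Big\|\sum_{i,j}\theta(\lambda_g)_{ij}\,w_{n,i}^*w_{n,j}-e_n^{1/2}\lambda_ge_n^{1/2}\Big\|\le\eps,\qquad g\in S.
\end{equation}

An irreducible representation of $A$ is faithful and its image contains no non-zero compact operator. So $\theta$ is a point-norm limit of compressions of it \cite[Section 1.7]{BO08}. By Kadison transitivity, there are a pure state $\varphi$ and $b_1,\dots,b_k\in A$ with $\varphi(b_i^*\lambda_gb_j)$ as close to $\theta(\lambda_g)_{ij}$ as we wish, for $g\in S$. By excision \cite{AAP86}, there is $h_0\in A_+$ of norm one with $\|h_0(a-\varphi(a)1)h_0\|$ as small as we wish for the finitely many $a=b_i^*\lambda_gb_j$. With $h=(h_0-\frac12)_+\ne0$, we can thus arrange that
\begin{equation}\label{eq:excise}
\|z^*(b_i^*\lambda_gb_j-\theta(\lambda_g)_{ij}1)z'\|\le\eps/k^2
\end{equation}
for all $g\in S$, all $i,j$, and all contractions $z,z'\in\overline{hA}$.

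By simplicity, $1=\sum_{l=1}^Lz_l^*hz_l$ for some $z_l\in A$. Choose $\gamma>0$ with $\gamma\sum_l\|z_l\|^2<\frac12$. Let $0\le f_1\le1$ be continuous, zero on $[0,t/2]$ and one on $[t,\infty)$. Put
\[
a_n=\big(h^{1/2}f_1(y_n)h^{1/2}-\gamma\big)_+ .
\]
As $y$ is central, $f_1(y)=\sum_lz_l^*hf_1(y)z_l$. So $f_1(y_n)\le\sum_lz_l^*a_nz_l+\frac12$ for most $n$, and \eqref{eq:rank} gives $\mu_y(t)_n\le L\rk(a_n)$.

On the other hand, $m_n=\sum_jw_{n,j}w_{n,j}^*$ has rank at most $k\mu_x(s)_n$. By hypothesis, for most $n$ either $m_n=0$ or $\rk(m_n)<\rk(a_n)$. Strict comparison gives $m_n\precsim a_n$. Hence there are contractions $r_n\in\overline{a_nA}\subset\overline{hA}$ with $\|(1-r_n^*r_n)w_{n,j}\|\le1/n$ for all $j$.

Put $v_n=\sum_jb_jr_nw_{n,j}$ and $v=(v_n)_n$. Then \eqref{eq:w} and \eqref{eq:excise} give the estimate in \eqref{eq:goal}; the case $g=1$ shows that $v$ is bounded, with $\|v\|^2\le3$. Let $f_2$ be continuous with $f_2(0)=0$ and $f_2=1$ on $[\gamma,\infty)$. Then $r=(r_n)_n$ satisfies $r=f_2(hf_1(y))r$. Since $ff_1=f_1$, it follows that $f(y)r=r$. As $f(y)$ commutes with the $b_j$, we get $f(y)v=v$. This proves \eqref{eq:goal}.

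The $\eps$-test now yields $v\in A_\omega$ with $f(y)v=v$ and $v^*av=ea$ for all $a\in A$. For a unitary $u\in A$,
\[
(uv-vu)^*(uv-vu)=e-(eu^*)u-u^*(eu)+u^*eu=0 .
\]
So $v\in F(A)$, and $v\in I$ because $v^*v=e\in I$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:free}}
\begin{proof}
(b) Let $x,y\in I_+$. Suppose that for each $s>0$ there is $t>0$ with $\mu_x(s)\le\mu_y(t)$. Then $\mu_x(s)\ll\mu_y(t/2)$ by Lemma \ref{lem:expand}, so $x\precsim y$ by Proposition \ref{prop:compare}. Otherwise there is $s$ with $\mu_y(t)\le\mu_x(s)$ for all $t$, and the same argument gives $y\precsim x$. Any two positive elements of $I$ are thus Cuntz comparable. Hence the ideals contained in $I$ form a chain.

If $y\in F(A)_+\setminus I$, then $\mu_y(\chi(y)/2)_n\to1$ along $\omega$. Proposition \ref{prop:compare} gives $x\precsim y$ for all $x\in I_+$. So an ideal not contained in $I$ equals $F(A)$.

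(a) The second assertion is Theorem \ref{thm:gap}. By the definition of strong pure infiniteness \cite[Definition 5.1]{KR02}, it suffices to do the following. Given $a,b\in I_+$, $x\in I$ and $\eps>0$, we must find $d_1,d_2\in I$ with
\[
\|d_1^*ad_1-a\|\le2\eps,\qquad\|d_2^*bd_2-b\|\le\eps,\qquad\|d_1^*xd_2\|\le\eps .
\]
Exchanging the roles of $a$ and $b$ if necessary, we may assume $\mu_b(\eps)\le\mu_a(\eps)$. Put $d_2=\phi(b)$, where $\phi(u)=((u-\eps)_+/u)^{1/2}$. Then $d_2^*bd_2=(b-\eps)_+$. The element $z=xd_2$ is represented by $z_n=x_n\phi(b_n)$, which has rank at most $\mu_b(\eps)_n$.

Choose $C>8\|a\|^2/\eps^3$ and put $y=(a-Czz^*)_+$, represented by $y_n=(a_n-Cz_nz_n^*)_+$. We have $a_n\le(y_n-\eps/2)_++Cz_nz_n^*+\eps/2$. By \eqref{eq:rank},
\[
\mu_a(\eps/2)\le\mu_y(\eps/2)+\mu_a(\eps).
\]
Lemma \ref{lem:expand} therefore gives $\mu_a(\eps)\ll\mu_y(\eps/2)$. By Proposition \ref{prop:compare}, there is $v\in I$ with $v^*v=(a-\eps)_+$ and $v=f(y)v$, where $f$ vanishes on $[0,\eps/8]$.

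Let $\beta$ be continuous with $\beta(0)=0$, $0\le\beta\le(8/\eps)^{1/2}$ and $\beta(u)=u^{-1/2}$ for $u\ge\eps/8$. Then $w=\beta(y)v$ satisfies
\[
w^*(a-Czz^*)w=(a-\eps)_+,\qquad\|w\|^2\le8\|a\|/\eps .
\]
Thus $w^*aw\ge(a-\eps)_+$. Also $C\|z^*w\|^2\le8\|a\|^2/\eps$, so $\|z^*w\|\le\eps$. Choose a contraction $c\in I$ with $\|c^*w^*awc-(a-\eps)_+\|\le\eps$, and take $d_1=wc$.

(c) Strongly purely infinite algebras are purely infinite \cite{KR02}, and so have no non-zero bounded traces \cite{KR00}. Hence every tracial state on $F(A)=I+\C1$ vanishes on $I$ and equals $\chi$.
\end{proof}

\appendix
\section{A norm estimate for Haar unitary matrices}

Let $U=(U_1,\dots,U_d)$ be independent Haar distributed elements of $U(N)$, and let $g\mapsto U_g$ be the corresponding representation of $\F_d$.

\begin{thm}\label{thm:rm}
For each finite $S\subset\F_d$ and $\eps>0$ there is $t>0$ such that, with probability tending to $1$ as $N\to\infty$,
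\begin{equation}\label{eq:rm}
\Big\|\sum_{g\in S}U_g\otimes Y_g\Big\|\le(1+\eps)\Big\|\sum_{g\in S}\lambda_g\otimes Y_g\Big\|
\end{equation}
holds simultaneously for all $r\le tN$ and all $Y_g\in M_r$.
\end{thm}

The point is that the coefficients may depend on $U$. The choice $Y_g=\overline{U_g}$ shows that $r=N$ cannot be allowed. For fixed $r$, see \cite{GS19}. The idea of combining strong convergence with concentration of measure to study free group factors is due to Hayes \cite{Ha22}.

Write $\|Y\|_\lambda=\|\sum_g\lambda_g\otimes Y_g\|$, and note that $\|Y_g\|\le\|Y\|_\lambda$. Let $\mathcal B_r$ be the unit ball of $(M_r^S,\|\cdot\|_\lambda)$. We use two known results.
\begin{itemize}
\item[(A)] For $\alpha>0$, the probability that $\|\sum_gU_g\otimes Y_g\|>1+\alpha$ tends to $0$ uniformly over $r\le N$ and deterministic $Y\in\mathcal B_r$. This is contained in \cite[Theorem 1.5]{CGV24}; see also \cite{BC23}.
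\item[(B)] If $f\colon U(N)^d\to\mathbb R$ is $L$-Lipschitz for the $\ell_2$-sum of the Hilbert--Schmidt metrics, then $\mathbb P(f\ge\mathbb Ef+\alpha)\le\exp(-cN\alpha^2/L^2)$, with $c>0$ universal \cite{MM13}.
\end{itemize}

\begin{proof}
Identify $\C^N\otimes\C^r$ with $M_{N,r}$. The sesquilinear form of $\sum_gU_g\otimes Y_g$ is then
\[
B_Y(\xi,\zeta)=\sum_{g\in S}\Tr(\zeta^*U_g\xi Y_g^{T}).
\]
Let $0<\alpha<1$, to be chosen at the end.

\emph{Step 1: vectors of small operator norm.} For $r\le N$ and $Y\in\mathcal B_r$ put
\[
f_Y(U)=\sup\big\{|B_Y(\xi,\zeta)|-\|\xi\|_{\HS}\|\zeta\|_{\HS}\ :\ \|\xi\|,\|\zeta\|\le r^{-1/2}\big\}.
\]
These $\xi,\zeta$ have Hilbert--Schmidt norm at most $1$. Hence
\[
0\le f_Y\le\Big(\Big\|\sum_gU_g\otimes Y_g\Big\|-1\Big)_+\le|S|.
\]
By (A), $\mathbb Ef_Y\le\alpha$ for all such $r$ and $Y$ once $N$ is large. Since $\|\xi Y_g^T\zeta^*\|_{\HS}\le r^{-1/2}$, the function $f_Y$ is $\ell r^{-1/2}$-Lipschitz, where $\ell=1+\sum_{g\in S}|g|$ and $|g|$ is the word length. By (B),
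\[
\mathbb P(f_Y\ge2\alpha)\le\exp(-c\alpha^2Nr/\ell^2).
\]

We also have $|f_Y-f_{Y'}|\le|S|\,\|Y-Y'\|_\lambda$, and $\mathcal B_r$ has an $(\alpha/|S|)$-net with at most $(3|S|/\alpha)^{2|S|r^2}$ points. Choose $0<t<1$ with $2|S|t\log(3|S|/\alpha)\le c\alpha^2/(2\ell^2)$. Outside an event of probability at most
\[
\sum_{r\ge1}\exp\big(-c\alpha^2Nr/(2\ell^2)\big)\longrightarrow0,
\]
we then have $f_Y\le3\alpha$ for all $r\le tN$ and $Y\in\mathcal B_r$. Fix $U$ outside this event. By homogeneity, for all such $r$ and $Y$,
\begin{equation}\label{eq:flat}
|B_Y(\xi,\zeta)|\le\|\xi\|_{\HS}\|\zeta\|_{\HS}+3\alpha r\max(\|\xi\|,\|\zeta\|)^2,\qquad\xi,\zeta\in M_{N,r}.
\end{equation}

\emph{Step 2: arbitrary vectors.} Let $r\le tN$, $Y\in\mathcal B_r$ and $\|\xi\|_{\HS}=\|\zeta\|_{\HS}=1$. After a unitary change of basis in $\C^r$, we may assume that $\xi^*\xi+\zeta^*\zeta$ is diagonal with entries $\nu_1\ge\dots\ge\nu_r$. Put $\nu_j=0$ for $j>r$, and $\gamma_m^2=2^m\nu_{2^m}$ for $m\ge0$. Then $\sum_m\gamma_m^2\le2\sum_j\nu_j=4$.

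Let $\xi_m,\zeta_m$ be obtained from $\xi,\zeta$ by keeping only the columns with index in $[2^m,2^{m+1})$. They have rank at most $2^m$ and norm at most $2^{-m/2}\gamma_m$. Estimating trace norms by rank times norm gives
\begin{equation}\label{eq:off}
|B_Y(\xi_m,\zeta_{m'})|\le|S|\,2^{-|m-m'|/2}\gamma_m\gamma_{m'} .
\end{equation}

Fix $W\in\N$. For each offset $o\in\{0,\dots,W-1\}$, cut the set of $m\ge0$ into intervals at the points $o+W\mathbb Z$. For such an interval $J$, put $\xi_J=\sum_{m\in J}\xi_m$ and $\zeta_J=\sum_{m\in J}\zeta_m$. If $m_0=\min J$, these matrices have norm at most $2^{-m_0/2}\gamma_{m_0}$ and occupy fewer than $2^{m_0+W}$ columns. Apply \eqref{eq:flat} to the compression of $Y$ to those columns, and sum over $J$. This gives
\[
\sum_J|B_Y(\xi_J,\zeta_J)|\le\sum_J\big(\|\xi_J\|_{\HS}\|\zeta_J\|_{\HS}+3\alpha2^W\gamma_{\min J}^2\big)\le1+12\alpha2^W .
\]

Two indices $m,m'$ are separated by at most a fraction $|m-m'|/W$ of the offsets. Averaging over $o$ and using \eqref{eq:off}, we obtain
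\[
|B_Y(\xi,\zeta)|\le1+12\alpha2^W+\frac{4|S|}{W}\sum_{j\in\mathbb Z}|j|2^{-|j|/2}\le1+12\alpha2^W+\frac{70|S|}{W}.
\]
Choose first $W$ and then $\alpha$ so that the right side is at most $1+\eps$.
\end{proof}

\end{document}
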